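# Finiteness in reduced products of Banach algebras: arbitrary renormings and arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daws and Horváth showed that Dedekind-infiniteness and proper infiniteness can disappear in a reduced product of Banach algebras. Their examples depend on the choice of norms. We give examples that work for every choice of equivalent norms, and we compute the relevant constants exactly. We also determine which sequences have a reduced product of stable rank one under some renorming, and under every renorming. Finally, we extend their stable rank counterexample from $\mathbb Z$ to all groups: every non-principal ultrapower of $\ell^1(G)$ has infinite stable rank whenever $G$ is infinite. Along the way we answer the four questions listed at the end of their paper.

## 1. Introduction

Banach algebras are complex and unital, with submultiplicative norm and $\|1\|=1$. A *renorming* is an equivalent norm with these properties. A renorming of a sequence $(A_n)$ is a renorming of each term, with no uniform bound on the equivalence constants.

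Throughout, $\mathcal F$ is a proper filter on $\mathbb N$ containing the cofinite sets. The *reduced product* $\prod_{\mathcal F}A_n$ is the algebra of bounded sequences modulo those tending to $0$ along $\mathcal F$. This includes ultraproducts and the asymptotic sequence algebra $\operatorname{Asy}(A_n)=\ell^\infty(A_n)/c_0(A_n)$.

Following [DH1], put
$$C_{\rm DI}(A)=\inf\{\|a\|\|b\|: ab=1\ne ba\},$$
$$C_{\rm PI}(A)=\inf\{\|a_1\|\|a_2\|\|b_1\|\|b_2\|: a_ib_j=\delta_{ij}1\},$$
where $\inf\emptyset=\infty$. The algebra $A$ is *Dedekind-infinite* if $C_{\rm DI}(A)<\infty$, and *Dedekind-finite* otherwise. It is *properly infinite* if $C_{\rm PI}(A)<\infty$. It is *stably finite* if every $M_k(A)$ is Dedekind-finite, and it has *stable rank one* if its invertible elements are dense. It is *purely infinite* if $A\neq\mathbb C$ and for every $x\ne0$ there are $y,z$ with $yxz=1$; such an algebra is simple.

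Let $\rho_{\rm DI}(A)$ and $\rho_{\rm PI}(A)$ be the infima of $C_{\rm DI}$ and $C_{\rm PI}$ over all renormings of $A$.

### Previous results

Daws and Horváth constructed Dedekind-infinite algebras $A_n$ for which $\operatorname{Asy}(A_n)$ is Dedekind-finite. They also constructed properly infinite algebras $A_n$ for which $\operatorname{Asy}(A_n)$ is not properly infinite [DH1, Theorems 3.7 and 4.11]. In each case the $A_n$ are renormings of one algebra, and the phenomenon disappears when the original norm is restored.

For exponentially weighted semigroup algebras, they showed that the canonical generators stay large under renorming [DH1, Propositions 3.18 and 4.16]. This does not control other solutions of the defining equations. They asked whether $C_{\rm DI}$ and $C_{\rm PI}$, when finite, can always be renormed to $1$, or at least below an absolute constant. They also asked whether stable rank one of $\operatorname{Asy}(A_n)$ forces stable rank one of $A_n$ for large $n$. I know of no previous answer to these questions.

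They further proved that ultrapowers of $\ell^1(\mathbb Z)$ do not have stable rank one [DH1, Theorem 5.10]. The proof uses the quotient onto the $\ell^1$-algebra of an ultraproduct group [Daw, DK]. By this method Kania and Maślany [KM] showed that convolution is not uniformly open for abelian groups of unbounded exponent. The method gives nothing for $\bigoplus\mathbb Z/2$, whose group ultrapowers are locally finite. Flores [Fl] recently showed that convolution is not open if the group is non-abelian or has an element of infinite order. Uniform openness remained undecided for infinite abelian groups of bounded exponent.

### New results

For $R\ge1$, let $T_R$ be the $\ell^1$-algebra of the bicyclic monoid $\langle s,t:ts=1\rangle$ with weight $R^{i+j}$ at $s^it^j$. These algebras appear in [DH1, Remark 3.14]. In Section 3 we define a separable weighted Cuntz algebra $O_R$.

**Theorem A.** *For all $R\geq 1$ and $k\ge1$, the algebra $O_R$ is purely infinite and*
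$$\rho_{\rm DI}(M_k(T_R))=R^{2/k},\qquad \rho_{\rm PI}(O_R)=R^4 .$$
*Consequently, for every $\mathcal F$ and every renorming of the factors:*

1. *the Dedekind-infinite algebras $T_n$ have a stably finite reduced product;*
2. *the simple, properly infinite algebras $O_n$ have a reduced product that is not properly infinite.*

Both renorming questions therefore have negative answers. The algebras in (1) cannot be chosen simple or properly infinite, by Lemma 2.2(c).

Let $d(A)\in\mathbb N\cup\{\infty\}$ be the least $d$ such that every element of $A$ satisfies a monic polynomial of degree at most $d$.

**Theorem B.** *Let $(A_n)$ be any sequence of Banach algebras. Then $\prod_{\mathcal F}A_n$:*

1. *is commutative and has stable rank one for some renorming;*
2. *is Dedekind-finite for every renorming if and only if $\lim_{\mathcal F}\rho_{\rm DI}(A_n)=\infty$;*
3. *is properly infinite for some renorming if and only if $\limsup_{\mathcal F}\rho_{\rm PI}(A_n)<\infty$;*
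4. *has stable rank one for every renorming if and only if $\limsup_{\mathcal F}d(A_n)<\infty$.*

Part (1), applied to algebras without stable rank one, answers the third question negatively. It also shows that every sequence of Dedekind-infinite algebras can be renormed into a counterexample of the original kind. This is the reason to seek the norm-independent examples of Theorem A.

**Theorem C.** *Let $(G_n)$ be arbitrary discrete groups with $\limsup_{\mathcal F}|G_n|=\infty$; infinite groups are allowed. Then $\prod_{\mathcal F}\ell^1(G_n)$ admits contractive unital homomorphisms onto*

- *$\ell^1(H)$, for every divisible abelian group $H$ with $|H|\le2^{\aleph_0}$;*
- *$C(K)$, for every non-empty compact metrizable space $K$.*

*In particular, its Bass and topological stable ranks are infinite.*

If instead $\limsup_{\mathcal F}|G_n|<\infty$, the stable rank is one by Theorem B(4). The proof of Theorem C also gives explicit probability measures that are far from all elements with controlled inverse. It follows that convolution is not uniformly open for any infinite group (Corollary 5.5). The fourth question of [DH1] is answered in Remark 4.1.

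## 2. The constants

The first lemma is due to Daws and Horváth for asymptotic sequence algebras and ultraproducts. We include a proof for general filters.

**Lemma 2.1.** *The algebra $\prod_{\mathcal F}A_n$ is Dedekind-finite if and only if $\lim_{\mathcal F}C_{\rm DI}(A_n)=\infty$. It is properly infinite if and only if $\limsup_{\mathcal F}C_{\rm PI}(A_n)<\infty$.*

*Proof.* Let $(a_n),(b_n)$ be bounded, with $a_nb_n-1\to0$ along $\mathcal F$. On a member of $\mathcal F$, the elements $a_n'=(a_nb_n)^{-1}a_n$ are defined and bounded. They satisfy $a_n'b_n=1$ and $a_n'-a_n\to0$. If $\lim_{\mathcal F}C_{\rm DI}(A_n)=\infty$, then $b_na_n'=1$ on a member of $\mathcal F$. So the reduced product is Dedekind-finite.

Conversely, suppose $\{n:C_{\rm DI}(A_n)<K\}$ meets every member of $\mathcal F$. On this set choose $a_nb_n=1\ne b_na_n$ with $\|a_n\|=\|b_n\|<\sqrt K$. Elsewhere put $a_n=b_n=1$. Non-zero idempotents have norm at least $1$, so $1-b_na_n$ does not tend to $0$ along $\mathcal F$.

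For proper infiniteness, use the same correction with a column $a_n=(a_{1,n},a_{2,n})^{\mathsf T}$ and a row $b_n=(b_{1,n},b_{2,n})$, inverting $a_nb_n$ in $M_2(A_n)$. This gives bounded exact solutions on a member of $\mathcal F$. Conversely, exact solutions satisfy $\|a_i\|\|b_i\|\ge1$. After rescaling so that $\|a_i\|=\|b_i\|$, a bound on the product of the four norms therefore bounds each of them. ∎

Parts (2) and (3) of Theorem B follow by choosing norms whose constants are within $1$ of the infima.

If $ab=1$ and $p=1-ba$, then $ap=pb=0$, and hence
$$(pa^i)(b^jp)=\delta_{ij}\,p\qquad(i,j\ge0).\tag{2.1}$$
Write $r(x)$ for the spectral radius. Give $M_k(A)$ the norm $\max_i\sum_j\|x_{ij}\|$.

**Lemma 2.2.**

(a) *$\rho_{\rm DI}(A)=\inf\{r(a)r(b):ab=1\ne ba\}$.*

(b) *$\rho_{\rm DI}(M_k(A))\le\rho_{\rm DI}(A)^{1/k}$.*

(c) *If $A$ is properly infinite, or is simple and Dedekind-infinite, then $\rho_{\rm DI}(A)=1$.*

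*Proof.* (a) Every renorming dominates the spectral radius, which gives one inequality. For the other, let $ab=1$, $\alpha>r(a)$ and $\beta>r(b)$. Since $a^nb^n=1$, we have $r(a)r(b)\ge1$. Every product of copies of $a/\alpha$ and $b/\beta$ thus has the form $\lambda(b/\beta)^i(a/\alpha)^j$ with $0<\lambda\le1$. These products form a bounded semigroup. A bounded semigroup lies in the unit ball of some renorming [Dal, Proposition 2.1.9]. In that norm $\|a\|\|b\|\le\alpha\beta$.

(b) If $ab=1\ne ba$, put
$$\tilde a=\sum_{i<k}E_{i,i+1}+aE_{k,1},\qquad \tilde b=\sum_{i<k}E_{i+1,i}+bE_{1,k},$$
where the $E_{i,j}$ are matrix units. Then $\tilde a\tilde b=I\ne\tilde b\tilde a$, $\tilde a^k=aI$ and $\tilde b^k=bI$. Apply (a).

(c) Let $A$ be properly infinite. Taking words of a common length in the witnesses gives, for any $k$, elements $u_i,v_i$ ($i\le k$) with $u_iv_j=\delta_{ij}1$. Define
$$\theta:M_k(A)\to A,\qquad \theta(x)=\sum_{i,j}v_ix_{ij}u_j+1-\sum_iv_iu_i .$$
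This affine map is injective, unital and multiplicative, and $r(\theta(x))\le\max(r(x),1)$. Fix $ab=1\ne ba$, scaled so that $r(a)=r(b)\ge1$. The pair $\theta(\tilde a),\theta(\tilde b)$ shows that $\rho_{\rm DI}(A)\le r(a)^{2/k}$. Let $k\to\infty$.

Now let $A$ be simple, with $ab=1$ and $p=1-ba\neq0$. Write $1=\sum_{i=0}^{m-1}x_ipy_i$ and put
$$a_1=\sum_i x_ipa^i,\quad b_1=\sum_i b^ipy_i,\quad a_2=a_1a^m,\quad b_2=b^mb_1.$$
By (2.1), $a_ib_j=\delta_{ij}1$. So $A$ is properly infinite. ∎

## 3. Proof of Theorem A

### A determinant inequality

Let $X$ be a countably infinite set with a pseudometric $d$. For a matrix $x$ indexed by $X$, let $\|x\|_S$ be the supremum of all row sums and column sums of the matrix $|x(\xi,\eta)|R^{d(\xi,\eta)}$. For $o\in X$, put
$$D_o(N)=\inf\Big\{\sum_{\xi\in Y}d(o,\xi):Y\subseteq X,\ |Y|=N\Big\}.$$

**Lemma 3.1.** *Let $u_1,\dots,u_N,v_1,\dots,v_N$ have finite $\|\cdot\|_S$-norm. Suppose that $(u_iv_j)(o,o')=c\,\delta_{ij}$ for some $o,o'\in X$ and $c\in\mathbb C$. Then*
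$$\prod_{i=1}^N\|u_i\|_S\|v_i\|_S\ \ge\ |c|^N R^{D_o(N)+D_{o'}(N)}.$$

*Proof.* By multilinearity of the determinant,
$$c^N=\sum_{\xi_1,\dots,\xi_N}\Big(\prod_i u_i(o,\xi_i)\Big)\det\big(v_j(\xi_i,o')\big)_{i,j}.$$
The sum converges absolutely, and only tuples with distinct entries contribute. Expanding the determinants gives
$$|c|^N\le\sum_{(\xi_i),(\eta_j)}\prod_i|u_i(o,\xi_i)|\prod_j|v_j(\eta_j,o')|,$$
where $(\xi_i)$ has distinct entries and $(\eta_j)$ is a rearrangement of it. For each such pair,
$$R^{D_o(N)+D_{o'}(N)}\le\prod_iR^{d(o,\xi_i)}\prod_jR^{d(\eta_j,o')}.$$
Insert this bound and extend the sum to all pairs of tuples. The sum then factors into $N$ weighted row sums and $N$ weighted column sums. ∎

### The algebras $T_R$

Represent $T_R$ on $\ell^1(\mathbb N_0)$, with $s$ the forward shift and $t$ the backward shift. The matrix of $x=\sum c_{ij}s^it^j$ has entries
$$x(i,j)=\sum_{l=0}^{\min(i,j)}c_{i-l,j-l}.$$
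These determine the $c_{ij}$, so the representation is faithful.

Thus $M_k(T_R)$ is faithfully represented by matrices on $X=\mathbb N_0\times\{1,\dots,k\}$. Use the pseudometric $d((m,i),(m',i'))=|m-m'|$. The monomial $s^it^j$ acts as a partial bijection moving points by at most $i+j$. Hence $\|\cdot\|_S$ is bounded by a constant times the norm of $M_k(T_R)$. For $o=(m,i)$,
$$D_o(N)\ge\sum_{l=0}^{N-1}\lfloor l/k\rfloor-Nm=\frac{N^2}{2k}-O(N).$$

Suppose $ab=1\ne ba$ in $M_k(T_R)$. The idempotent $p=1-ba$ has a non-zero entry $c=p(o,o')$. By (2.1), Lemma 3.1 applies to $pa^i$ and $b^ip$ for $0\le i<N$. If $\alpha>r(a)$ and $\beta>r(b)$, there is a constant $C$ with $\|pa^i\|_S\|b^ip\|_S\le C(\alpha\beta)^i$ for all $i$. Therefore
$$C^N(\alpha\beta)^{N(N-1)/2}\ge|c|^NR^{N^2/k-O(N)}.$$
Taking logarithms and letting $N\to\infty$ gives $\alpha\beta\ge R^{2/k}$. By Lemma 2.2(a), $\rho_{\rm DI}(M_k(T_R))\ge R^{2/k}$. Equality follows from $\|t\|\|s\|=R^2$ and Lemma 2.2(b).

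### The algebras $O_R$

Fix an infinite word $\omega$ in the letters $1,2$ that is not eventually periodic. Let $X$ be the countable set of words obtained from $\omega$ by deleting a finite prefix and then adding a finite prefix.

For a finite word $u$, define operators on $\ell^1(X)$ by $s_u\delta_\xi=\delta_{u\xi}$ and $t_u\delta_{u\xi}=\delta_\xi$, with $t_u\delta_\eta=0$ if $\eta$ does not begin with $u$. Then
$$t_vs_u=\begin{cases}s_{u'}&\text{if }u=vu',\\ t_{v'}&\text{if }v=uv',\\0&\text{otherwise.}\end{cases}\tag{3.1}$$

Call $s_ut_v$ a monomial of length $|u|+|v|$. Let $O_R$ consist of the operators $\sum c_{uv}s_ut_v$ with $\sum|c_{uv}|R^{|u|+|v|}<\infty$. Its norm is the infimum of this sum over all representations. It is a quotient of a weighted $\ell^1$-space by a closed subspace, and it is a Banach algebra by (3.1). Its norm dominates the operator norm, so $\|1\|=1$. The elements $t_1,t_2,s_1,s_2$ show that $C_{\rm PI}(O_R)\le R^4$.

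**The lower bound.** Join each $\xi\in X$ to $1\xi$ and $2\xi$, and let $d$ be the graph distance. A monomial is a partial bijection moving points by at most its length, so $\|x\|_S\le\|x\|$ on $O_R$. The graph is connected with degrees at most $3$, so a ball of radius $j$ has at most $3\cdot2^j$ points. Hence
$$D_o(2^m)\ge\sum_{j=0}^{m-1}(2^m-3\cdot2^j)\ge(m-3)2^m.$$

Let $\|\cdot\|'$ be a renorming, with $\|\cdot\|\le C\|\cdot\|'$. Suppose $a_ib_j=\delta_{ij}1$, and put $P=\|a_1\|'\|a_2\|'\|b_1\|'\|b_2\|'$. For each of the $N=2^m$ words $w$ of length $m$, set
$$a_w=a_{w_m}\cdots a_{w_1},\qquad b_w=b_{w_1}\cdots b_{w_m}.$$
Then $a_vb_w=\delta_{vw}1$. Each letter occurs $mN/2$ times in total among these words. Lemma 3.1, with $o=o'$ and $c=1$, gives
$$C^{2N}P^{mN/2}\ge R^{2(m-3)N}.$$
Take the power $2/(mN)$ and let $m\to\infty$. We obtain $P\ge R^4$, so $\rho_{\rm PI}(O_R)=R^4$.

**Pure infiniteness.** We compress along an aperiodic word, an idea going back to Cuntz [Cu]. An unweighted analogue of $O_R$ was proved purely infinite in [DH2].

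Let $x\ne0$, so that some entry $x(\eta,\xi)$ is non-zero. Multiplying on the left by a scalar and by a monomial taking $\delta_\eta$ to $\delta_\xi$, we may assume $x(\xi,\xi)=1$. Let $w(n)$ be the prefix of $\xi$ of length $n$.

By (3.1), $t_{w(n)}s_ut_vs_{w(n)}$ is zero or a monomial. In the latter case its length is $|u|+|v|-2n$ if $|u|,|v|\ge n$, and $\big||u|-|v|\big|$ otherwise. Its norm is therefore at most $R^{|u|+|v|}$.

Suppose this compression is non-zero for infinitely many $n$. Then $u$ and $v$ are prefixes of $\xi$, and deleting either one leaves the same infinite word. Since $\xi$ is not eventually periodic, $u=v$. In this case the compression is eventually $1$, and $(s_ut_v)(\xi,\xi)=1$. In every other case the compression is eventually $0$, and $(s_ut_v)(\xi,\xi)=0$.

By dominated convergence, $t_{w(n)}xs_{w(n)}\to x(\xi,\xi)1=1$ in $O_R$. These elements are eventually invertible, so $O_R$ is purely infinite.

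### The reduced products

For any renorming of $T_n$, we have $C_{\rm DI}(M_k(T_n))\ge n^{2/k}\to\infty$. Since $M_k(\prod_{\mathcal F}T_n)\cong\prod_{\mathcal F}M_k(T_n)$, Lemma 2.1 gives assertion (1). Assertion (2) follows in the same way from $C_{\rm PI}(O_n)\ge n^4$. ∎

## 4. Proof of Theorem B

It remains to prove parts (1) and (4). Let $W=\ell^1(\mathbb N_0)$ be the algebra of absolutely summable power series in $z$. By Rouché's theorem, $z$ is not a limit of invertible elements of $W$.

Given $y\in A$ with $\|y\|\le1$, and $L\ge1$, define
$$\|x\|_{y,L}=\inf\{\|f\|_W+L\|v\|:x=f(y)+v,\ f\in W,\ v\in A\}.$$
Call $\|f\|_W+L\|v\|$ the *cost* of the decomposition. The decomposition
$$(f(y)+v)(g(y)+v')=(fg)(y)+\big(f(y)v'+vg(y)+vv'\big)\tag{4.1}$$
has cost at most the product of the two costs. Also $\|x\|\le\|x\|_{y,L}\le L\|x\|$ and $\|1\|_{y,L}=1$. So $\|\cdot\|_{y,L}$ is a renorming.

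**Part (1).** Give $A_n$ the norm $\|\cdot\|_{0,n}$. A bounded sequence then has the form $\lambda_n1+v_n$, with $(\lambda_n)$ bounded and $\|v_n\|=O(1/n)$. For two such sequences,
$$\|v_nv_n'\|_{0,n}\le n\|v_n\|\|v_n'\|\to0.$$
Hence the reduced product is commutative, and the class of $(v_n)$ has square zero. Changing each $\lambda_n$ by at most $\varepsilon$, we can arrange that $|\lambda_n|\ge\varepsilon$. The resulting element is invertible.

**Part (4), sufficiency.** Suppose $d(A)\le d$, $\|x\|\le1$ and $0<\varepsilon\le1$. The minimal polynomial $\mu$ of $x$ has at most $d$ roots, all in the closed unit disc. One of the points $\lambda=j\varepsilon/d$, $0\le j\le d$, is at distance at least $\varepsilon/(2d)$ from all the roots.

The polynomial $g(z)=(\mu(\lambda)-\mu(z))/(\lambda-z)$ satisfies $\|g\|_W\le d2^d$ and $(\lambda-x)g(x)=\mu(\lambda)1$. Thus
$$\|(x-\lambda)^{-1}\|\le d2^d(2d/\varepsilon)^d.$$
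This bound holds in every renorming. Applying it coordinatewise on a member of $\mathcal F$ gives stable rank one.

**Part (4), necessity.** Suppose $\limsup_{\mathcal F}d(A_n)=\infty$. Choose an ultrafilter $\mathcal U\supseteq\mathcal F$ along which $m_n=\min(n,d(A_n)-1)$ tends to infinity.

Fix $n$ and write $m=m_n$. Choose $y_0\in A_n$ of norm one such that $1,y_0,\dots,y_0^m$ are linearly independent. Choose bounded functionals $\psi_j$ with $\psi_j(y_0^k)=\delta_{jk}$ for $0\le j,k\le m$. For $0<\varepsilon\le1$, put $y_n=\varepsilon y_0$ and
$$Q_n:A_n\to W,\qquad Q_nx=\sum_{j=0}^m\varepsilon^{-j}\psi_j(x)z^j.$$
Then $Q_n(y_n^k)=z^k$ for $k\le m$, while $\|Q_n(y_n^k)\|\le\varepsilon\sum_j\|\psi_j\|$ for $k>m$.

Choose $\varepsilon$ so that the last bound is at most $1/n$. Then choose $L_n\ge\max(1,n\|Q_n\|)$. If $P_m$ denotes truncation to degree $m$, we obtain
$$\|Q_n(f(y_n)+v)-P_{m_n}f\|_W\le\tfrac1n\big(\|f\|_W+L_n\|v\|\big).\tag{4.2}$$

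Give $A_n$ the norm $\|\cdot\|_{y_n,L_n}$. In this norm $\|Q_n\|\le1+1/n$. The coefficientwise $\mathcal U$-limit of $Q_nx_n$ therefore defines a contraction $Q:\prod_{\mathcal F}A_n\to W$.

If $x_n=f_n(y_n)+v_n$ with bounded costs, then (4.2) shows that $Q(x)$ is the coefficientwise $\mathcal U$-limit of $f_n$. Such limits respect products of power series, so $Q$ is multiplicative by (4.1). It sends the class of $(f(y_n))$ to $f$, so it is unital and surjective. Stable rank one passes to quotients and fails for $W$. Hence it fails for the reduced product. ∎

**Remark 4.1.** By [DH1, Proposition 5.3], $\operatorname{Asy}(A)$ has stable rank one exactly when elements of the unit ball of $A$ have $\varepsilon$-approximants whose inverses are bounded in terms of $\varepsilon$ alone. The fourth question of [DH1] asks for an algebra of stable rank one for which this criterion can be seen directly to fail.

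Let $A$ be the unitisation of the $c_0$-sum of the algebras $W/z^mW$. It has a dense union of finite-dimensional unital subalgebras, so it has stable rank one. Suppose an element at distance less than $1/2$ from the element $z$ of the $m$th summand ($m\ge2$) has an inverse of norm at most $C$. Projecting to that summand gives polynomials with
$$fg=1+z^mh,\qquad \|f-z\|_W<\tfrac12,\qquad \|h\|_W\le\tfrac32C.$$
By Rouché's theorem, $f$ has a zero of modulus less than $1/2$. Evaluating there gives $C\ge2^{m+1}/3$. So no uniform bound exists.

## 5. Proof of Theorem C

The strategy is modelled on the Wiener–Pitt phenomenon in commutative measure algebras, where one splits the algebra into a subalgebra and a complementary ideal (see [GM]). We obtain such a splitting for arbitrary groups from moment estimates in the group von Neumann algebra.

### Moment estimates

For a finitely supported function $f$ on a group $G$, put $f^*(g)=\overline{f(g^{-1})}$ and $\tau(f)=f(e)$. For $q\in\mathbb N$, let
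$$N_q(f)=\tau\big((f*f^*)^{*q}\big)^{1/(2q)}.$$
This is the noncommutative $L^{2q}$-norm of convolution by $f$ on $\ell^2(G)$. We use three standard facts.

- **(N1)** $N_1(f)=\|f\|_2$ and $N_q(f^*)=N_q(f)$. If $0\le f\le g$ pointwise, then $N_q(f)\le N_q(g)$.
- **(N2)** $N_q(f*g)\le N_{2q}(f)N_{2q}(g)$. This is Hölder's inequality [FK].
- **(N3)** If $0\le U\le V$ as operators, then $\tau(U^q)\le\tau(V^q)$. To see this, differentiate along the segment from $U$ to $V$.

For functions on $G$, juxtaposition and square roots are pointwise. The next lemma refines the familiar fact that Hellinger affinity increases under convolution.

**Lemma 5.1.** *Let $\alpha,\beta$ be finitely supported probability measures on $G$, and let $Z\subseteq G$. Put*
$$h=1_Z\sqrt{\alpha*\beta},\qquad w(x)=\beta(x^{-1}Z),\qquad w'(y)=\alpha(Zy^{-1}).$$
*Then $N_q(w\sqrt\alpha)\le N_q(h)$ and $N_q(w'\sqrt\beta)\le N_q(h)$ for every $q$.*

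*Proof.* Set $f_y(x)=1_Z(xy)\sqrt{\alpha(x)}$. Then $h(z)^2=\sum_y\beta(y)f_y(zy^{-1})^2$. By Cauchy–Schwarz,
$$h(z)h(g^{-1}z)\ge\sum_y\beta(y)f_y(zy^{-1})f_y(g^{-1}zy^{-1}).$$
Summing over $z$ gives the pointwise inequalities
$$h*h^*\ge V:=\sum_y\beta(y)\,f_y*f_y^*\ge0.$$
Hence $N_q(h)^{2q}\ge\tau(V^{*q})$.

Now put $f=\sum_y\beta(y)f_y=w\sqrt\alpha$. The element
$$V-f*f^*=\sum_y\beta(y)\,(f_y-f)*(f_y-f)^*$$
is positive as an operator. By (N3), $\tau(V^{*q})\ge N_q(f)^{2q}$. This proves the first inequality. For the second, apply the first to $\beta^*,\alpha^*,Z^{-1}$. ∎

Write $u_E=1_E/|E|$ for a non-empty finite set $E$. Call $E$ *$m$-independent* if there is no relation
$$x_1x_2^{-1}\cdots x_{2q-1}x_{2q}^{-1}=e\qquad(q\le m,\ x_i\in E)\tag{5.1}$$
in which some element occurs exactly once among $x_1,\dots,x_{2q}$. The next lemma is a finite version of the usual construction of $\Lambda(p)$ sets; compare [Bo].

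**Lemma 5.2.** *Every group with more than $m^{2m+1}$ elements contains an $m$-independent set of size $m$. Every non-empty $m$-independent set $E$ satisfies $N_q(\sqrt{u_E})\le q$ for $q\le m$.*

*Proof.* Choose $g_1,\dots,g_m$ independently and uniformly from a finite subset $Y$ with $|Y|>m^{2m+1}$. There are at most $m^{2m+1}$ index tuples of length $2q\le2m$. If some index occurs exactly once in a tuple, condition on the other variables. The corresponding relation (5.1) then has probability at most $1/|Y|$. So some choice satisfies none of these relations. The case $q=1$ shows that its entries are distinct.

For the second assertion, $N_q(1_E)^{2q}$ counts the solutions of (5.1). Each solution has at most $q$ distinct entries, so there are at most $|E|^qq^{2q}$ of them. ∎

### A graded quotient

Choose an ultrafilter $\mathcal U\supseteq\mathcal F$ with $\lim_{\mathcal U}|G_n|=\infty$. It suffices to treat the quotient
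$$M=\prod\nolimits_{\mathcal U}\ell^1(G_n).$$
From now on, "most $n$" means all $n$ in some member of $\mathcal U$, and $O$-estimates need only hold for most $n$. Their constants may depend on $q$.

With coordinatewise lattice operations, $M$ is an abstract $L^1$-space [He], and $|xy|\le|x||y|$ for $x,y\in M$. We use the following standard facts about $L^1$-spaces.

- The band generated by a family of positive elements is the closed linear span of those $x$ for which $|x|\le u$ for some $u$ in the family.
- Pairwise disjoint bands generate their $\ell^1$-sum.
- The whole space is the $\ell^1$-sum of any band and its disjoint complement.

Let $\Gamma$ be the additive group of real sequences modulo the $O(1)$ sequences. Call a sequence $E=(E_n)$ of non-empty finite sets $E_n\subseteq G_n$ *thin* if
$$N_q(\sqrt{u_{E_n}})=O(1)\quad\text{for every }q.$$
Put $\deg E=[(\log|E_n|)]\in\Gamma$ and $u_E=[(u_{E_n})]\in M$. Let $S$ be the set of degrees of thin sequences. For $\gamma\in S$, let $M_\gamma$ be the band generated by all $u_E$ with $E$ thin of degree $\gamma$.

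If $\deg E\ne\deg F$, then
$$\|u_E\wedge u_F\|\le\lim_{\mathcal U}\frac{\min(|E_n|,|F_n|)}{\max(|E_n|,|F_n|)}=0.$$
The bands $M_\gamma$ are therefore pairwise disjoint, and
$$M=\Big(\bigoplus_{\gamma\in S}M_\gamma\Big)_{\ell^1}\oplus_1I,\tag{5.2}$$
where $I$ consists of the elements disjoint from $u_E$ for every thin $E$. Note that $1\in M_0$. We suppress the index $n$ in the next two proofs.

**Lemma 5.3.** *The set $S$ is a submonoid of $\Gamma$, and $M_\gamma M_{\gamma'}\subseteq M_{\gamma+\gamma'}$.*

*Proof.* Let $E,F$ be thin and put $f=1_E*1_F$. By (N2), $N_q(f)=O(\sqrt{|E||F|})$ for every $q$. In particular $\|f\|_2^2=O(|E||F|)$. Cauchy–Schwarz gives
$$(|E||F|)^2=\|f\|_1^2\le|EF|\,\|f\|_2^2.$$
Thus $|EF|\le|E||F|=O(|EF|)$. Since $1_{EF}\le f$, the sequence $EF$ is thin. Its degree is $\deg E+\deg F$.

Consider $u_E*u_F=f/(|E||F|)$. Its part on $\{f\le L\}$ is at most $Lu_{EF}$. Its part on $\{f>L\}$ has mass at most $\|f\|_2^2/(L|E||F|)=O(1/L)$. Letting $L\to\infty$ shows that the product of $u_E$ and $u_F$ in $M$ lies in the band generated by $u_{EF}$. The inequality $|xy|\le|x||y|$ and continuity finish the proof. ∎

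**Lemma 5.4.** *The band $I$ is a two-sided ideal.*

*Proof.* Let $\alpha,\beta\in M$ be positive of norm one, and suppose their product is not in $I$. We show that neither $\alpha$ nor $\beta$ is in $I$. This suffices because $|xy|\le|x||y|$.

Represent $\alpha,\beta$ by finitely supported probability measures and put $\nu=\alpha*\beta$. There are a thin sequence $E$ and a constant $c>0$ such that, for most $n$,
$$\sum_z\min(\nu(z),u_E(z))\ge2c.$$
Let $Z=\{z\in E:\nu(z)\le1/(c|E|)\}$. Then $|E\setminus Z|\le c|E|$, so $\nu(Z)\ge c$. Also $1_Z\sqrt\nu\le c^{-1/2}\sqrt{u_E}$, so $N_q(1_Z\sqrt\nu)=O(1)$ for every $q$.

With $w,w'$ as in Lemma 5.1, put $P=\{w\ge c/4\}$ and $Q=\{w'\ge c/4\}$. That lemma and (N1) give
$$N_q(1_P\sqrt\alpha)=O(1),\qquad N_q(1_Q\sqrt\beta)=O(1)\qquad\text{for every }q.\tag{5.3}$$

Let $\Omega=\{(x,y)\in P\times Q:xy\in Z\}$. The pairs with $xy\in Z$ and $x\notin P$ have $\alpha\otimes\beta$-mass $\sum_{x\notin P}\alpha(x)w(x)\le c/4$. The same bound holds for $y\notin Q$. Hence $\Omega$ has mass at least $c/2$.

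By Cauchy–Schwarz, (N2) and (5.3), there is a constant $K>0$ such that, for most $n$,
$$\sum_{(x,y)\in\Omega}\sqrt{\alpha(x)\beta(y)}=\big\langle(1_P\sqrt\alpha)*(1_Q\sqrt\beta),1_Z\big\rangle\le K\sqrt{|E|}.$$
Set $\eta=(c/(4K))^2$. The pairs in $\Omega$ with $\alpha(x)\beta(y)<\eta/|E|$ have mass at most $K\sqrt\eta=c/4$. The remaining pairs have mass at least $c/4$ and satisfy
$$\frac{\eta}{|E|}\le\alpha(x)\beta(y)\le\nu(xy)\le\frac1{c|E|}.\tag{5.4}$$

For some $y$, the section $D\subseteq P$ of this remaining set has $\alpha(D)\ge c/4$. By (5.4), the values of $\alpha$ on $D$ are positive and differ by a factor of at most $1/(c\eta)$. Therefore
$$1_P\,\alpha\ge\frac{c^2\eta}{4}\,u_D.$$
Put $D=\{e\}$ at the exceptional indices. By (5.3), the sequence $D$ is thin, and the last inequality shows that $\alpha\notin I$. Taking a section in the other variable shows that $\beta\notin I$. ∎

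Let $\chi(x)=\lim_{\mathcal U}\sum_gx_n(g)$ be the augmentation character of $M$. Write $x_\gamma$ for the components of $x$ in (5.2), and define
$$\Phi:M\to\ell^1(S),\qquad\Phi(x)=\sum_{\gamma\in S}\chi(x_\gamma)\delta_\gamma.$$
By Lemmas 5.3 and 5.4, $\Phi$ is a contractive unital homomorphism. It is surjective because $\|u_E\|=1$ and $\Phi(u_E)=\delta_{\deg E}$ for every thin $E$.

### Completion of the proof

By Lemma 5.2, we can choose $m_n$ tending to infinity along $\mathcal U$ such that $G_n$ contains an $m_n$-independent set of size $m_n$. Every sequence of non-empty subsets of these sets is thin.

For $0<\theta<1$, take subsets of size $\lfloor\exp((\log m_n)^\theta)\rfloor$ for most $n$. This shows that
$$\gamma_\theta=\big[\big((\log m_n)^\theta\big)\big]\in S.$$
The elements $\gamma_\theta$ are linearly independent over $\mathbb Z$, since the largest exponent dominates any non-trivial combination.

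Let $H$ be a divisible abelian group with $|H|\le2^{\aleph_0}$. Map the set $\{\gamma_\theta:0<\theta<1\}$ onto $H$. This map extends to the free abelian group generated by that set, and then to $\Gamma$ by divisibility of $H$. Its restriction $S\to H$ is a surjective monoid homomorphism. Composing the induced map with $\Phi$ gives a contractive unital homomorphism of $M$ onto $\ell^1(H)$.

For a non-empty compact metrizable $K$, take $H=C(K,\mathbb R)$ as a discrete group. The assignment $\delta_h\mapsto e^{ih}$ defines a contractive unital homomorphism $\ell^1(H)\to C(K)$. It is surjective, because a real function $f$ with $|f|\le1$ equals $(e^{ih}+e^{-ih})/2$ for $h=\arccos f$.

Finally, Bass stable rank does not increase in quotients, and the Bass stable rank of $C([0,1]^{2k})$ is $k+1$ [Va]. Bass stable rank is at most the left and the right topological stable rank [Ri]. All these ranks of $\prod_{\mathcal F}\ell^1(G_n)$ are therefore infinite. ∎

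### Explicit witnesses

Multiplication is *uniformly open* if for every $\varepsilon>0$ there is $\delta>0$ such that $B(ab,\delta)\subseteq B(a,\varepsilon)B(b,\varepsilon)$ for all $a,b$. Here $B$ denotes an open ball.

**Corollary 5.5.** *For $0<\varepsilon<1$ and $C>0$ there is $m_0$ with the following property. Let $G$ be any group, and let $E\subseteq G$ be $m$-independent of size $m\ge m_0$. Then no $f\in\ell^1(G)$ with $\|f-u_E\|_1\le1-\varepsilon$ has a left or right inverse of norm at most $C$.*

*Consequently, multiplication in $\ell^1(G)$ is not uniformly open for any infinite group $G$.*

For example, in $\bigoplus\mathbb Z/2$ one may take $E$ to consist of $m$ basis vectors. In $\mathbb Z$ one may take $E=\{(2m+1)^j:1\le j\le m\}$.

*Proof.* If the first assertion fails, choose counterexamples $G_n,E_n,f_n$ with $m_n\to\infty$, and form $M$ as above. The sequence $E$ is thin, of degree $\gamma\ne0$. The class $f$ of $(f_n)$ is one-sidedly invertible. Hence $\Phi(f)$ is invertible in the commutative algebra $\ell^1(S)$, and $\|\Phi(f)-\delta_\gamma\|<1$.

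The element $\delta_\gamma$ is not invertible. Indeed, degrees are represented by non-negative sequences, so $0\notin\gamma+S$. On the other hand, convolution by $\delta_\gamma$ is isometric. Every invertible $g$ with $\|g-\delta_\gamma\|<1$ therefore satisfies
$$\|g^{-1}\|=\|\delta_\gamma*g^{-1}\|\le1+\|g-\delta_\gamma\|\,\|g^{-1}\|,$$
that is, $\|g^{-1}\|\le(1-\|g-\delta_\gamma\|)^{-1}$. It follows that the invertible elements form a relatively open and closed subset of the connected ball $B(\delta_\gamma,1)$. This subset omits the centre, so it is empty. This is a contradiction.

Now let $G$ be infinite, and suppose that multiplication is uniformly open, with $\delta$ corresponding to $\varepsilon=1/2$. Apply the definition to the pair $(u_E,0)$ and factor $(\delta/2)1$. This gives $f$ with $\|f-u_E\|<1/2$ and a right inverse of norm at most $1/\delta$. By Lemma 5.2, $E$ can be chosen $m$-independent of size $m$ for arbitrarily large $m$, contradicting the first assertion. ∎
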